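\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Sym}{{\rm Sym}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
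\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf On modules and twisted modules for vertex algebras\\[3pt]
associated with possibly degenerate even lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the category of all modules for the vertex algebra
$V_{(\h,L)}$ of an arbitrary even additive subgroup $L$ of a quadratic
space $\h$. In particular, we remove the semisimplicity assumption from
the classification of irreducible modules by Li and Wang. More generally,
we determine the category of all $g$-twisted modules for every locally
finite automorphism $g$ preserving $\h$, and we obtain exact criteria for
existence and for complete reducibility. When $L$ is positive semidefinite
and has no roots, we show that this covers, up to conjugacy, all graded
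automorphisms of finite order.
\end{abstract}

\section{Introduction}

Let $\h$ be a finite-dimensional complex vector space with a nondegenerate
symmetric bilinear form, and let $L$ be an additive subgroup of $\h$ whose
elements have even norm. Li and Wang \cite{lw} attached to these data a
simple vertex algebra $V_{(\h,L)}$. If $L$ spans $\h$, this is the lattice
vertex algebra $V_L$ of \cite{bo}, \cite{flm}, whose representation theory
is well understood. Its irreducible modules were found by Dong \cite{d1},
and complete reducibility was proved in \cite{dlm}. Its twisted modules for
finite order automorphisms lifted from $L$ were constructed in \cite{le},
\cite{kp} and classified in \cite{d2}, \cite{ro}, \cite{bk}. Bakalov and
Sullivan \cite{bs} extended the method of \cite{bk} to logarithmic twisted
modules, again for nondegenerate lattices.

Less is known if $L$ does not span $\h$, although these algebras occur
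often in free field realizations (see for example \cite{alz}, \cite{afm}).
For the half lattice algebras, where $L$ is isotropic of rank
$\frac12\dim\h$, Berman, Dong and Tan \cite{bdt} constructed modules from
modules over the ring of differential operators on a torus, and they
treated the $\N$-graded irreducible modules. For a general pair $(\h,L)$,
the classification theorem of Li and Wang \cite[Theorem 3.10]{lw} describes
the irreducible modules on which the zero modes of a complement $\fu$ of
$\C L$ in $\h$ act semisimply. This assumption is a real restriction
whenever $L$ is degenerate. Moreover, there are irreducible modules that
cannot be obtained by combining the constructions of \cite{bdt} and
\cite{lw} (see Example \ref{xmix}).

In this paper we describe all modules, with no assumption of semisimplicity,
grading or irreducibility, and without requiring $L$ to be discrete or
finitely generated. We do this at once for $g$-twisted modules, where $g$
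is any locally finite automorphism of $V_{(\h,L)}$ preserving $\h$. Thus
$g$ may have infinite order and need not be semisimple. Our main result
(Theorem \ref{tmain}) is an equivalence of categories
$$\{g\mbox{-twisted }V_{(\h,L)}\mbox{-modules}\}\ \simeq\
\prod_{\lambda\in\Lambda/L}\cR_I(\cA_\lambda).$$
Here $\Lambda$ is an explicit set of weights, $\cA_\lambda$ is an explicit
algebra of differential operators on a twisted group algebra, and
$\cR_I(\cA_\lambda)$ consists of the $\cA_\lambda$-modules with a commuting
restricted action of a Heisenberg algebra. For $g=1$, each $\cA_\lambda$ is
the smash product of the group algebra of the radical of $L$ with
$\Sym(\fu)$. Already for an involution $g$, quantum tori can appear.

It follows that the irreducible twisted modules are parametrized by
irreducible modules over the algebras $\cA_\lambda\otimes A_n$, where $A_n$
is the $n$-th Weyl algebra. If $\C L\ne\h$, every irreducible module over
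each of these algebras occurs, so one cannot expect a more explicit list.
We also decide when twisted modules exist and when they are all completely
reducible. In particular, we find a simple vertex algebra with an
involution that has no nonzero twisted module. Finally, for positive
semidefinite $L$ without roots, which includes all isotropic $L$, we
determine the group of graded automorphisms and show that each of its
finite subgroups is conjugate to one preserving $\h$. For these algebras
the twisted modules are thereby determined for all graded automorphisms of
finite order.

Several of our tools are taken from earlier work. The operators $U_\alpha$
of Section 3 and their relations are those of \cite{le}, \cite{kp},
\cite{bk}. The argument with lowest coefficients in Lemma \ref{lkey} goes
back to \cite{d1}, \cite{dlm}. As in \cite{bdt}, we construct modules by
means of Li's local systems \cite{li}, which we use in the form given by
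Bakalov \cite{ba}. For $g=1$ and a half lattice, our answer is the one
suggested by regarding modules for chiral differential operators as
$\cD$-modules on a loop group \cite{ag} (see also \cite[Section 3.10]{bd}
and \cite{si}). Two situations are not treated here: automorphisms that are
not conjugate to one preserving $\h$, and automorphisms that are not
locally finite, for which one has to admit fields of unbounded degree in
$\log x$, as in \cite{bs}.

The paper is arranged as follows. Section 2 concerns restricted modules for
Heisenberg algebras. In Section 3 we express twisted modules in terms of a
twisted Heisenberg algebra and the operators $U_\alpha$. In Section 4 we
prove the classification theorem and derive its consequences. Section 5 is
devoted to automorphisms.

\section{Restricted modules for Heisenberg algebras}

In this section we record what we need about Heisenberg algebras acting
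together with an auxiliary algebra.

For a set $I$, let $\cH_I$ be the Lie algebra with basis
$\{\bp_i,\bq_i,{\bf k}\mid i\in I\}$, where ${\bf k}$ is central, the
$\bp_i$ commute, the $\bq_i$ commute, and $[\bp_i,\bq_j]=\delta_{ij}{\bf k}$.
On all our modules ${\bf k}$ acts as $1$. A module is {\em restricted} if
each vector is killed by all but finitely many $\bp_i$. The following is
the algebraic Stone--von Neumann theorem (\cite[Theorem 1.7.3]{flm}, in the
ungraded form of \cite[Theorem 2.7]{lw}).

\begin{lem}\label{lsvn}
Let $W$ be a restricted $\cH_J$-module on which every $\bp_j$ is locally
nilpotent, and let $\Omega$ be the common kernel of the $\bp_j$. Then the
natural map $\C[\bq_j\mid j\in J]\otimes\Omega\to W$ is an isomorphism.
Consequently, homomorphisms between such modules are exactly the maps
$1\otimes f$, with $f$ a linear map between the common kernels.
\end{lem}

\begin{de}
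Let $I$ be either empty or $\{1,2,\dots\}$, and let $\cB$ be a unital
associative algebra. Denote by $\cR_I(\cB)$ the category of $\cB$-modules
equipped with a commuting restricted action of $\cH_I$. Let $A_n$ be the
Weyl algebra generated by $\bp_i,\bq_i$ for $1\le i\le n$, with $A_0=\C$.
A {\em reduced pair} for $\cB$ is a pair $(n,S)$, where $n\in I\cup\{0\}$
and $S$ is an irreducible $\cB\otimes A_n$-module, on which $\bp_n$ is
injective if $n>0$.
\end{de}

\begin{prop}\label{pred}
The assignment $(n,S)\mapsto S\otimes\C[\bq_i\mid i\in I,\ i>n]$ is a
bijection from isomorphism classes of reduced pairs to isomorphism classes
of irreducible objects of $\cR_I(\cB)$. If $I\ne\emptyset$ and $\cB\ne0$,
then $\cR_I(\cB)$ contains modules that are not completely reducible.
\end{prop}

\begin{proof}
Let $W$ be irreducible. The vectors killed by a power of $\bp_i$ form a
submodule, so $\bp_i$ is either injective or locally nilpotent (cf.\
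\cite[Lemma 2.1]{lw}). Since $W$ is restricted, only finitely many $\bp_i$
are injective. Let $n$ be the largest such index, or $0$ if there is none.
By Lemma \ref{lsvn}, $W=S\otimes\C[\bq_i\mid i>n]$, where $S$ is the common
kernel of the $\bp_i$ with $i>n$. By the same lemma, the submodules of any
such tensor product correspond to the $\cB\otimes A_n$-submodules of $S$.
As $n$ and $S$ are recovered from $W$, the first assertion follows.

For the second, consider
$\cB\otimes\C[\bq_1,\bq_2,\dots]\subset\cB\otimes\C[\bq_1^{\pm1},\bq_2,\dots]$,
with $\bp_i=\partial/\partial\bq_i$. This inclusion does not split, because
$\bq_1$ is injective on the larger module and locally nilpotent on the
nonzero quotient.
\end{proof}

\section{Twisted modules for the vertex algebras $V_{(\h,L)}$}

In this section we reduce the study of twisted modules to that of modules
for a twisted Heisenberg algebra with certain additional operators.

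Fix $\h$ and $L$ as in the introduction, so that $\la L,L\ra\subset\Z$, and
fix a normalized $2$-cocycle $\varepsilon:L\times L\to\C^\times$ with
$\varepsilon(\alpha,\beta)/\varepsilon(\beta,\alpha)=(-1)^{\la\alpha,\beta\ra}$.
By \cite[Theorem 3.6]{lw},
$$V=V_{(\h,L)}=\bigoplus_{\alpha\in L}M(1)\otimes\C e^\alpha$$
is a simple vertex algebra, and it is irreducible as a $V$-module. Here
$M(1)$ is the Heisenberg vertex algebra of $\h$, and $M(1)\otimes\C e^\alpha$
is its Fock module of highest weight $\alpha$. The algebra $V$ is generated
by $\h=\h(-1)\one$ and the $e^\alpha$. With $\cD v=v_{-2}\one$, we have
\begin{gather}
h_nh'=\delta_{n,1}\la h,h'\ra\one,\qquad
h_ne^\alpha=\delta_{n,0}\la h,\alpha\ra e^\alpha\qquad(n\ge0),\label{er1}\\
e^0=\one,\qquad \cD e^\alpha=\alpha_{-1}e^\alpha,\label{er2}\\
Y(e^\alpha,x)e^\beta\in x^{\la\alpha,\beta\ra}
\bigl(\varepsilon(\alpha,\beta)e^{\alpha+\beta}+xV[[x]]\bigr)\label{er3}
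\end{gather}
for $h,h'\in\h$ and $\alpha,\beta\in L$. These are defining relations, as is
well known for nondegenerate lattices and was shown in
\cite[Theorem 4.1]{lw} for isotropic ones.

\begin{prop}\label{ppres}
Let $\tilde V$ be a vertex algebra with a linear map $\h\to\tilde V$ and
elements $f^\alpha$ $(\alpha\in L)$ satisfying the analogues of
{\rm(\ref{er1})--(\ref{er3})}. Then there is a unique vertex algebra
homomorphism $\phi:V\to\tilde V$ extending the given map and sending
$e^\alpha$ to $f^\alpha$.
\end{prop}

\begin{proof}
By (\ref{er1}) and the universal property of Fock modules, there is a
unique linear map $\phi:V\to\tilde V$ that commutes with all $h_n$ and
sends $e^\alpha$ to $f^\alpha$. By (\ref{er1}) and (\ref{er2}), the series
$F=Y(f^\alpha,x)f^\beta$ satisfies
$$\frac{dF}{dx}=\Bigl(\sum_{n<0}\alpha_nx^{-n-1}+\la\alpha,\beta\ra x^{-1}\Bigr)F.$$
This equation and the leading term (\ref{er3}) determine $F$. The same holds
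in $V$, so $F=\phi(Y(e^\alpha,x)e^\beta)$. In both algebras the commutator
with $h_n$ multiplies the vertex operator of $e^\alpha$, respectively
$f^\alpha$, by $\la h,\alpha\ra x^n$. Hence
$\phi(Y(e^\alpha,x)v)=Y(f^\alpha,x)\phi(v)$ for all $v\in V$. Since $\h$ and
the $e^\alpha$ generate $V$, the map $\phi$ is a homomorphism.
\end{proof}

Next we recall twisted modules, following \cite{ba} (cf.\ \cite{h1}). A
{\em field} on a vector space $W$ is a finite sum of terms
$x^\gamma(\log x)^ka(x)$, with $\gamma\in\C$, $k\in\N$ and
$a(x)\in\Hom(W,W((x)))$. The monodromy operator $\tau$ acts on fields by
$x^\gamma\mapsto e^{2\pi\ii\gamma}x^\gamma$ and
$\log x\mapsto\log x+2\pi\ii$. Two fields $a(x),b(x)$ are {\em local} if
$(x_1-x_2)^k[a(x_1),b(x_2)]=0$ for some $k\ge0$. In that case their products
are defined by
\begin{equation}\label{eprod}
Y_\cE(a(x),x_0)b(x)=\sum_{n\in\Z}a(x)_nb(x)\,x_0^{-n-1}
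=x_0^{-k}\bigl((x_1-x)^ka(x_1)b(x)\bigr)\big|_{x_1=x+x_0},
\end{equation}
expanded in nonnegative powers of $x_0$. These products are compatible with
$\tau$. By \cite[Section 3.4]{ba}, every set of mutually local fields
generates, under these products, a vertex algebra of mutually local fields,
with vacuum $1_W$ and $\cD=d/dx$.

\begin{de}\label{dtw}
Let $g$ be an automorphism of $V$. A {\em $g$-twisted $V$-module} is a
vector space $W$ with a linear map $v\mapsto Y_W(v,x)$ from $V$ to a space
of mutually local fields on $W$, such that $Y_W(\one,x)=1_W$ and
$$Y_W(u_nv,x)=Y_W(u,x)_nY_W(v,x),\qquad Y_W(gv,x)=\tau Y_W(v,x)$$
for $u,v\in V$ and $n\in\Z$.
\end{de}

For locally finite $g$ this is the notion of \cite{ba}. For $g$ of finite
order it is the usual notion of weak twisted module (some authors
interchange $g$ and $g^{-1}$), and for $g=1$ it gives all $V$-modules. By
(\ref{eprod}), to recognize a submodule or a homomorphism it suffices to
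test the fields of $\h$ and of the $e^\alpha$.

\begin{lem}\label{lfaith}
Let $W$ be a $g$-twisted $V$-module. If $v\in V$ and $w\in W$ are nonzero,
then $Y_W(v,x)w\ne0$. If $W\ne0$, then $g$ is locally finite.
\end{lem}

\begin{proof}
Suppose $Y_W(v,x)w=0$. For $u\in V$, locality gives
$(x_1-x_2)^kY_W(v,x_1)Y_W(u,x_2)w=0$. The powers of $x_2$ are bounded below,
so we may cancel $(x_1-x_2)^k$. Thus the kernel of $Y_W(v,x)$ is a nonzero
submodule. The elements of $V$ acting as zero on it form a $V$-submodule of
$V$ which contains $v$ but not $\one$. This is impossible. For the last
assertion, note that $Y_W$ is injective and that $\tau$ is locally finite on
fields.
\end{proof}

Now let $g$ be an automorphism with $g\h=\h$. By (\ref{er1}), $g$ is an
isometry of $\h$ and permutes the lines $\C e^\alpha$. Hence $gL=L$ and
$ge^\alpha=\eta(\alpha)e^{g\alpha}$, where $\eta:L\to\C^\times$ satisfies
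\begin{equation}\label{eeta}
\eta(\alpha)\eta(\beta)\varepsilon(g\alpha,g\beta)
=\varepsilon(\alpha,\beta)\eta(\alpha+\beta)
\end{equation}
by (\ref{er3}). Conversely, by Proposition \ref{ppres}, an isometry of $\h$
mapping $L$ onto $L$, together with such a function $\eta$, defines an
automorphism. Since $\C L$ is finite-dimensional, $g$ is locally finite if
and only if $g|_L$ has finite order.
{\em In the rest of this section and in Section 4 we assume that $g\h=\h$ and
that $g|_L$ has finite order $T$.} By Lemma \ref{lfaith}, the second
assumption discards no nonzero module in the sense of Definition \ref{dtw}.

Write $g|_\h=\sigma e^{-2\pi\ii N}$, with $\sigma$ semisimple, $N$ nilpotent
and $[\sigma,N]=0$. Then $N$ is skew-adjoint and $NL=0$, so
$\la N\h,L\ra=0$. For $m\in\C$, let $\h_{[m]}$ be the eigenspace of $\sigma$
with eigenvalue $e^{-2\pi\ii m}$, and let $h_{[m]}$ be the component of $h$
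in it. Set $\omega=e^{2\pi\ii/T}$. For $\alpha\in L$ we have
$\alpha_{[m]}=0$ unless $m\in\frac1T\Z$, and
$\alpha_{[k/T]}=\frac1T\sum_{j=0}^{T-1}\omega^{jk}g^j\alpha$. Set
\begin{gather*}
\bar\alpha=\alpha_{[0]},\qquad
b_\alpha=\tfrac12\bigl(\la\bar\alpha,\bar\alpha\ra-\la\alpha,\alpha\ra\bigr),\\
B(\alpha,\beta)=T^{-\la\alpha,\beta\ra}\prod_{j=1}^{T-1}(1-\omega^j)^{\la g^j\alpha,\beta\ra},
\qquad
C(\alpha,\beta)=\prod_{j=0}^{T-1}(-\omega^{-j})^{\la g^j\alpha,\beta\ra}.
\end{gather*}
The functions $B$ and $C$ are bimultiplicative and $g$-invariant, and
\begin{gather}
C(\alpha,\beta)=(-1)^{\la\alpha,\beta\ra}B(\beta,\alpha)/B(\alpha,\beta),\label{eC}\\
b_{\alpha+\beta}=b_\alpha+b_\beta+\la\bar\alpha,\beta\ra-\la\alpha,\beta\ra.\label{eb}
\end{gather}

A {\em restricted $\hat\h[g]$-module} is a vector space $W$ with operators
$h(m)=h_{[m]}(m)$, for $h\in\h$ and $m\in\C$, which are linear in $h$, kill
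any given vector for ${\rm Re}\,m$ large, and satisfy
$$[h(m),h'(n)]=\delta_{m+n,0}\la(m+N)h_{[m]},h'\ra.$$
By \cite[Theorem 6.3]{ba}, these are exactly the $g$-twisted $M(1)$-modules,
where $h\in\h$ acts by the field $h(x)=\sum_m(x^{-N}h)(m)x^{-m-1}$. If $W$
is a $g$-twisted $V$-module, the commutator formula of
\cite[Section 5]{ba} and (\ref{er1}) give
$[h(m),Y_W(e^\alpha,x)]=\la x^{m+N}h_{[m]},\alpha\ra Y_W(e^\alpha,x)$. As
$\la N\h,L\ra=0$, the field $X(x)=Y_W(e^\alpha,x)$ therefore satisfies
\begin{equation}\label{ecomm}
[h(m),X(x)]=\la h_{[m]},\alpha\ra x^mX(x)\qquad(h\in\h,\ m\in\C).
\end{equation}

From now on, an inequality such as $m>0$ includes the requirement
$m\in\frac1T\Z$. For $\alpha\in L$ set
$\alpha^+(x)=\sum_{m<0}\alpha(m)x^{-m-1}$,
$\alpha^-(x)=\sum_{m\ge0}\alpha(m)x^{-m-1}$, and
$$E^\pm(\alpha,x)=\exp\Bigl(\sum_{m>0}\frac{\alpha(\pm m)}{\pm m}x^{\mp m}\Bigr).$$
We have
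\begin{equation}\label{eE}
[h(m),E^\pm(\alpha,x)]=-\la h_{[m]},\alpha\ra x^mE^\pm(\alpha,x)
\quad\mbox{if }\mp m>0,
\end{equation}
and this commutator vanishes for all other $m\in\C$.

\begin{lem}\label{lnormal}
Let $X(x)$ be a field on a restricted $\hat\h[g]$-module, satisfying
{\rm(\ref{ecomm})} for some $\alpha\in L$. Then $X(x)$ is local with every
$h(x)$, we have $h(x)_nX(x)=\delta_{n,0}\la h,\alpha\ra X(x)$ for $n\ge0$,
and
\begin{equation}\label{enormal}
\alpha(x)_{-1}X(x)=\alpha^+(x)X(x)+X(x)\bigl(\alpha^-(x)+b_\alpha x^{-1}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $h\in\h_{[s]}$. Since $\la N\h,\alpha\ra=0$, we have
$[h(x_1),X(x)]=\la h,\alpha\ra\sum_{m\in s+\Z}x^mx_1^{-m-1}X(x)$, which is
killed by $x_1-x$. Write $h(x)=h_+(x)+h_-(x)$, where $h_-(x)$ collects the
modes with $m\in s+\N$. Then
$$h(x_1)X(x)=h_+(x_1)X(x)+X(x)h_-(x_1)+\la h,\alpha\ra(x/x_1)^s(x_1-x)^{-1}X(x).$$
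It follows that $Y_\cE(h(x),x_0)X(x)$ equals
$$h_+(x+x_0)X(x)+X(x)h_-(x+x_0)+\la h,\alpha\ra(1+x_0/x)^{-s}x_0^{-1}X(x).$$
This gives the products with $n\ge0$. Now take $h=\alpha_{[s]}$ with
$s=0,\frac1T,\dots,\frac{T-1}T$, and sum the constant terms in $x_0$. We get
(\ref{enormal}) with $-\sum_ss\la\alpha_{[s]},\alpha\ra$ in place of
$b_\alpha$. These two numbers agree, because
$\la\alpha_{[s]},\alpha\ra=\la\alpha_{[s]},\alpha_{[-s]}\ra$ is unchanged by
$s\mapsto1-s$.
\end{proof}

The next lemma needs no irreducibility assumption (cf.\
\cite[Lemma 3.8]{lw}).

\begin{lem}\label{lkey}
Let $W$ be any $g$-twisted $V$-module and let $\alpha\in L$. Then
$\alpha(m)$ is locally nilpotent for $m>0$, and $\alpha(0)$ is semisimple.
Furthermore,
\begin{equation}\label{eX}
Y_W(e^\alpha,x)=E^-(-\alpha,x)E^+(-\alpha,x)\,U_\alpha\,x^{\alpha(0)+b_\alpha}
\end{equation}
for a unique operator $U_\alpha$ on $W$, and
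$[h(m),U_\alpha]=\delta_{m,0}\la h,\bar\alpha\ra U_\alpha$ for all $h$ and $m$.
\end{lem}

\begin{proof}
Since $e^\alpha$ is an eigenvector of $g^T$, the field $Y_W(e^\alpha,x)$ is
an eigenvector of $\tau^T$. So it contains no logarithms, and its exponents
lie in one coset of $\frac1T\Z$. Set $Z(x)=E^-(\alpha,x)Y_W(e^\alpha,x)$. By
(\ref{ecomm}) and (\ref{eE}), $Z(x)$ commutes with $\alpha(m)$ for $m>0$, and
$[\alpha(0),Z(x)]=\la\bar\alpha,\alpha\ra Z(x)$. By (\ref{er2}) and
(\ref{enormal}),
\begin{equation}\label{eZ}
x\frac{d}{dx}Z(x)=Z(x)\Bigl(b_\alpha+\sum_{m\ge0}\alpha(m)x^{-m}\Bigr).
\end{equation}

First, we claim that if $W\ne0$, then some nonzero vector is killed by all
$\alpha(m)$ with $m>0$. Let $k\ge0$ be minimal such that some $w\ne0$ is
killed by all $\alpha(m)$ with $m>k$, and suppose $k>0$. By Lemma
\ref{lfaith}, $Z(x)w\ne0$. Let $w'x^\gamma$ be its lowest nonzero term. Then
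$\alpha(m)w'=0$ for $m>k$. Applying (\ref{eZ}) to $w$ and taking the
coefficient of $x^{\gamma-k}$, we get $\alpha(k)w'=0$. This contradicts the
minimality of $k$ and proves the claim.

Second, let $W'$ consist of the vectors on which every $\alpha(m)$ with
$m>0$ is nilpotent. It is stable under all $h(n)$. For $\beta\in L$,
$w\in W'$ and $m>0$, we have
$$\alpha(m)^rY_W(e^\beta,x)w=\sum_j\binom rj
\bigl(\la\alpha_{[m]},\beta\ra x^m\bigr)^{r-j}Y_W(e^\beta,x)\alpha(m)^jw.$$
Only a bounded range of $j$ contributes, so the order in $x$ of the right
side tends to infinity with $r$. Hence each coefficient of
$Y_W(e^\beta,x)w$ lies in $W'$, and $W'$ is a submodule. If $W'\ne W$, the
claim applied to $W/W'$ gives $w\notin W'$ with $\alpha(m)w\in W'$ for all
$m>0$. But then $w\in W'$. Thus $W'=W$.

Third, $E^+(\alpha,x)w$ is now a finite sum for each $w$, so we may set
$\Theta(x)=Z(x)E^+(\alpha,x)$. By (\ref{ecomm}), (\ref{eE}) and (\ref{eZ}),
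\begin{gather*}
[h(m),\Theta(x)]=\delta_{m,0}\la h,\bar\alpha\ra\Theta(x),\\
x\frac d{dx}\Theta(x)=\Theta(x)\bigl(\alpha(0)+b_\alpha\bigr)
=\bigl(\alpha(0)+b_\alpha-\la\bar\alpha,\alpha\ra\bigr)\Theta(x).
\end{gather*}
So every coefficient of $\Theta(x)w$ lies in the sum $W''$ of the eigenspaces
of $\alpha(0)$. Now $W''$ is a submodule, since $\alpha(0)$ commutes with all
$h(n)$ and (\ref{ecomm}) holds. As
$Y_W(e^\alpha,x)=E^-(-\alpha,x)\Theta(x)E^+(-\alpha,x)$, the vector $e^\alpha$
acts as zero on $W/W''$. By Lemma \ref{lfaith}, $W''=W$. Finally, the
differential equation shows that $\Theta(x)=U_\alpha x^{\alpha(0)+b_\alpha}$
for an operator $U_\alpha$, which has the stated commutators.
\end{proof}

\begin{de}
Let $\cC_g$ be the category of restricted $\hat\h[g]$-modules equipped with
operators $U_\alpha$ $(\alpha\in L)$ such that, for $\alpha,\beta\in L$,
$h\in\h$ and $m\in\C$,
\begin{itemize}
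\item[(C1)] $\alpha(0)$ is semisimple, and $\alpha(m)$ is locally nilpotent
if $m>0$;
\item[(C2)] $[h(m),U_\alpha]=\delta_{m,0}\la h,\bar\alpha\ra U_\alpha$;
\item[(C3)] $U_0=1$ and
$B(\alpha,\beta)U_\alpha U_\beta=\varepsilon(\alpha,\beta)U_{\alpha+\beta}$;
\item[(C4)] $\eta(\alpha)U_{g\alpha}=U_\alpha e^{2\pi\ii(\alpha(0)+b_\alpha)}$.
\end{itemize}
\end{de}

\begin{thm}\label{tC}
The formulas $Y_W(h,x)=h(x)$ and {\rm(\ref{eX})} define an isomorphism
between the category of $g$-twisted $V$-modules and $\cC_g$.
\end{thm}

\begin{proof}
First let $W$ be a restricted $\hat\h[g]$-module with operators $U_\alpha$
satisfying only (C1) and (C2). Denote the right side of (\ref{eX}) by
$X_\alpha(x)$. It satisfies (\ref{ecomm}), and its derivative is the right
side of (\ref{enormal}). Since $\tau E^\pm(\alpha,x)=E^\pm(g\alpha,x)$,
$(g\alpha)(0)=\alpha(0)$ and $b_{g\alpha}=b_\alpha$, we have
\begin{equation}\label{etau}
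\tau X_\alpha(x)=\eta(\alpha)X_{g\alpha}(x)
\quad\mbox{if and only if (C4) holds for }\alpha.
\end{equation}
The commutator of the exponents of $E^+(-\alpha,x_1)$ and $E^-(-\beta,x_2)$ is
$$-\sum_{m>0}\frac{\la\alpha_{[m]},\beta\ra}{m}\Bigl(\frac{x_2}{x_1}\Bigr)^m
=\sum_{j=0}^{T-1}\la g^j\alpha,\beta\ra\log\bigl(1-\omega^j(x_2/x_1)^{1/T}\bigr).$$
Also $x_1^{\alpha(0)}U_\beta=U_\beta x_1^{\alpha(0)+\la\bar\alpha,\beta\ra}$.
Therefore
\begin{multline}\label{eXX}
X_\alpha(x_1)X_\beta(x_2)=P_{\alpha,\beta}(x_1,x_2)\,
E^-(-\alpha,x_1)E^-(-\beta,x_2)\\
\cdot E^+(-\alpha,x_1)E^+(-\beta,x_2)\,U_\alpha U_\beta\,
x_1^{\alpha(0)+b_\alpha}x_2^{\beta(0)+b_\beta},
\end{multline}
where
$P_{\alpha,\beta}(x_1,x_2)=\prod_{j=0}^{T-1}(x_1^{1/T}-\omega^jx_2^{1/T})^{\la g^j\alpha,\beta\ra}$
is expanded in nonnegative powers of $x_2^{1/T}$. For large $k$, the product
$(x_1-x_2)^kP_{\alpha,\beta}$ is a polynomial in $x_1^{1/T},x_2^{1/T}$. As
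algebraic functions,
\begin{gather}
P_{\beta,\alpha}(x_2,x_1)=C(\alpha,\beta)P_{\alpha,\beta}(x_1,x_2),\label{eP1}\\
P_{\alpha,\beta}(x+x_0,x)=x_0^{\la\alpha,\beta\ra}B(\alpha,\beta)\,
x^{\la\bar\alpha,\beta\ra-\la\alpha,\beta\ra}\bigl(1+O(x_0)\bigr).\label{eP2}
\end{gather}
If $X_\alpha$ and $X_\beta$ are local fields, then (\ref{eXX}), (\ref{eP2})
and (\ref{eb}) show that $Y_\cE(X_\alpha(x),x_0)X_\beta(x)$ contains no power
of $x_0$ below $x_0^{\la\alpha,\beta\ra}$, and that the coefficient of this
power is
\begin{equation}\label{elead}
E^-(-\alpha-\beta,x)E^+(-\alpha-\beta,x)\,B(\alpha,\beta)U_\alpha U_\beta\,
x^{(\alpha+\beta)(0)+b_{\alpha+\beta}}.
\end{equation}

Now let $W$ be a $g$-twisted $V$-module. Lemma \ref{lkey} gives (C1) and
(C2), and (\ref{etau}) gives (C4). Clearly $U_0=1$. By (\ref{er3}), the
expression (\ref{elead}) equals
$\varepsilon(\alpha,\beta)X_{\alpha+\beta}(x)$, which gives (C3).

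Conversely, let $W$ be in $\cC_g$. By (\ref{etau}), $X_\alpha$ is an
eigenvector of $\tau^T$. Its exponents thus lie in one coset of $\frac1T\Z$,
and it is a field. By (C3) and (\ref{eC}),
$U_\alpha U_\beta=C(\alpha,\beta)U_\beta U_\alpha$. So $X_\alpha$ and
$X_\beta$ are local by (\ref{eXX}) and (\ref{eP1}). Together with Lemma
\ref{lnormal}, this shows that all the fields $h(x)$ and $X_\alpha(x)$ are
mutually local, so they generate a vertex algebra. In it, (\ref{er1}) and
(\ref{er2}) hold by Lemma \ref{lnormal} and because $W$ is a twisted
$M(1)$-module, while (\ref{er3}) holds by (\ref{elead}) and (C3).
Proposition \ref{ppres} provides a homomorphism $Y_W$ from $V$ to this
algebra. The identity $Y_W(gv,x)=\tau Y_W(v,x)$ holds for the generators,
hence for all $v$. Thus $W$ is a $g$-twisted $V$-module.

The two constructions are mutually inverse. A linear map commutes with all
$h(x)$ and $X_\alpha(x)$ exactly when it commutes with all $h(m)$ and
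$U_\alpha$, so the morphisms agree as well.
\end{proof}

\section{Classification of modules and twisted modules}

In this section we determine the category $\cC_g$, and then we specialize to
untwisted modules.

We begin with the nonzero modes. Set $\fl=\C L$. Write $m\succ0$ if
${\rm Re}\,m>0$, or if ${\rm Re}\,m=0$ and ${\rm Im}\,m>0$. For such $m$, the
pairing $\la(m+N)a,b\ra$ between $\h_{[m]}$ and $\h_{[-m]}$ is
nondegenerate. Choose a basis $\{a_r\}$ of $\h_{[m]}$ extending a basis of
$\fl\cap\h_{[m]}$, and let $\{a^r\}$ be the dual basis of $\h_{[-m]}$ for this
pairing. Set $\bp_{(m,r)}=a_r(m)$ and $\bq_{(m,r)}=a^r(-m)$. Let $J$ be the
set of indices $(m,r)$ with $a_r\in\fl$, and let $I$ be the set of the
remaining ones. The nonzero modes then form $\cH_{J\sqcup I}$, and the two
meanings of ``restricted'' agree. If $\fl=\h$, then $I$ is empty. Otherwise
$I$ is countably infinite, and we identify it with $\{1,2,\dots\}$. Set
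$M_0(1)=\C[\bq_j\mid j\in J]$.

We turn to the zero modes. Let $\fc=\fl\cap\h_{[0]}$, the span of the
$\bar\alpha$. The group $L$ acts on $\fc^*$ by
$(\lambda+\beta)(c)=\lambda(c)+\la c,\beta\ra$, and the stabilizer of every
point is
$$K=\{\beta\in L\mid\la\bar\alpha,\beta\ra=0\mbox{ for all }\alpha\in L\}.$$
It contains $(g-1)L$. With $L^g$ the subgroup fixed by $g$, set
$$\Gamma=K/(g-1)L,\qquad
\Lambda=\{\lambda\in\fc^*\mid e^{2\pi\ii\lambda(\alpha)}=\eta(\alpha)
\mbox{ for all }\alpha\in L^g\}.$$
The set $\Lambda$ is stable under $L$. Let
$\hat L=\{zu_\alpha\mid z\in\C^\times,\ \alpha\in L\}$ be the central
extension of $L$ with
$u_\alpha u_\beta=\varepsilon(\alpha,\beta)B(\alpha,\beta)^{-1}u_{\alpha+\beta}$,
and let $\hat K$ be the preimage of $K$. Set
$$\kappa_\alpha=\eta(\alpha)e^{-2\pi\ii b_\alpha}u_\alpha^{-1}u_{g\alpha}\in\hat K.$$
Conditions (C3) and (C4) say that $u_\alpha\mapsto U_\alpha$ is a
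representation of $\hat L$, with $\C^\times$ acting by scalars, in which
$\kappa_\alpha$ acts as $e^{2\pi\ii\alpha(0)}$.

\begin{lem}\label{lkappa}
For $\alpha,\beta\in L$ we have
$\kappa_\alpha u_\beta=e^{2\pi\ii\la\bar\alpha,\beta\ra}u_\beta\kappa_\alpha$
and $\kappa_{\alpha+\beta}=\kappa_\alpha\kappa_\beta$. For $\alpha\in L^g$ we
have $\kappa_\alpha=\eta(\alpha)$.
\end{lem}

\begin{proof}
By (\ref{eC}), the commutator map of $\hat L$ is $C$. Shifting the index $j$
in the definition of $C$ gives
$C(g\alpha-\alpha,\beta)=\omega^{\sum_j\la g^j\alpha,\beta\ra}
=e^{2\pi\ii\la\bar\alpha,\beta\ra}$, which is the first identity. By
(\ref{eeta}), $zu_\alpha\mapsto z\eta(\alpha)u_{g\alpha}$ is an automorphism
$\hat g$ of $\hat L$. For $k_\alpha=u_\alpha^{-1}\hat g(u_\alpha)$ we obtain
$$k_{\alpha+\beta}=u_\beta^{-1}k_\alpha u_\beta k_\beta
=e^{2\pi\ii\la\bar\alpha,\beta\ra}k_\alpha k_\beta.$$
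The second identity now follows from (\ref{eb}). The last one holds because
$b_\alpha=0$ for $\alpha\in L^g$.
\end{proof}

Let $\lambda\in\Lambda$. By Lemma \ref{lkappa}, the elements
$e^{-2\pi\ii\lambda(\bar\alpha)}\kappa_\alpha$ form a central subgroup
$Z_\lambda$ of $\hat K$, which lies over $(g-1)L$ and meets $\C^\times$
trivially. So $\hat K/Z_\lambda$ is a central extension of $\Gamma$ by
$\C^\times$. Let $\C_\lambda[\Gamma]$ be the corresponding twisted group
algebra.

\begin{de}
Let $\cA_\lambda$ be the algebra generated by $\C_\lambda[\Gamma]$ and the
vector space $\h_{[0]}$, subject to the relations
$$[h,h']=\la Nh,h'\ra,\qquad[h,u_\beta]=\la h,\beta\ra u_\beta,\qquad c=\lambda(c)$$
for $h,h'\in\h_{[0]}$, $\beta\in K$ and $c\in\fc$.
\end{de}

The Lie algebra $\h_{[0]}\oplus\C{\bf k}$, with
$[h,h']=\la Nh,h'\ra{\bf k}$, acts on $\C_\lambda[\Gamma]$ by the indicated
derivations, since $\h_{[0]}$ is orthogonal to $(g-1)L$. Its subspace
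$\fc\oplus\C{\bf k}$ is central and acts trivially. The PBW theorem, applied
to the smash product, therefore gives
$$\cA_\lambda\simeq\C_\lambda[\Gamma]\otimes\Sym(\h_{[0]}/\fc)$$
as a vector space. In particular $\cA_\lambda\ne0$.

For $S$ in $\cR_I(\cA_\lambda)$, set
$$V(\lambda,S)=M_0(1)\otimes\Ind_{\hat K}^{\hat L}S.$$
Here $\cH_J$ acts on the first factor and $\cH_I$ acts on $S$. On the second
factor, $U_\alpha$ acts as $u_\alpha$, and for $h\in\h_{[0]}$ we set
\begin{equation}\label{eind}
h(0)(u_\beta\otimes s)=u_\beta\otimes(h+\la h,\beta\ra)s.
\end{equation}
The following is our main result.

\begin{thm}\label{tmain}
Let $L$ be any even additive subgroup of $\h$, and let $g$ be any locally
finite automorphism of $V_{(\h,L)}$ with $g\h=\h$. Choose a set $\Lambda_0$
of representatives for $\Lambda/L$. Then each $V(\lambda,S)$ is a $g$-twisted
$V_{(\h,L)}$-module, with the vertex operators of Theorem \ref{tC}, and
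$$(S_\lambda)_{\lambda\in\Lambda_0}\ \mapsto\
\bigoplus_{\lambda\in\Lambda_0}V(\lambda,S_\lambda)$$
is an equivalence from $\prod_{\lambda\in\Lambda_0}\cR_I(\cA_\lambda)$ to the
category of all $g$-twisted $V_{(\h,L)}$-modules. A quasi-inverse sends $W$
to the family of spaces
$$\{w\in W\mid\alpha(m)w=\delta_{m,0}\lambda(\bar\alpha)w
\mbox{ for all }\alpha\in L,\ m\ge0\},\qquad\lambda\in\Lambda_0.$$
\end{thm}

\begin{proof}
By Theorem \ref{tC} we may work in $\cC_g$. Formula (\ref{eind}) is well
defined because $[h,u_\beta]=\la h,\beta\ra u_\beta$ on $S$ for $\beta\in K$.
The relations of $\hat\h[g]$ and conditions (C1)--(C3) are immediate. By
Lemma \ref{lkappa}, $\kappa_\alpha$ acts on $u_\beta\otimes S$ as the scalar
$e^{2\pi\ii(\lambda(\bar\alpha)+\la\bar\alpha,\beta\ra)}$. By (\ref{eind}),
this is $e^{2\pi\ii\alpha(0)}$. So (C4) holds, and $V(\lambda,S)$ is in
$\cC_g$. Its $\fc$-weights lie in $\lambda+L$, and the weight $\lambda$ occurs
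only for $\beta\in K$. Hence the proposed quasi-inverse recovers the family
$(S_\lambda)$.

Now let $W$ be in $\cC_g$. By (C1) and Lemma \ref{lsvn},
$W=M_0(1)\otimes\Omega$, where $\Omega$ is the common kernel of the
$\alpha(m)$ with $\alpha\in L$ and $m>0$. The algebra $\cH_I$, the zero modes
and the $U_\alpha$ commute with $\cH_J$, so they act through $\Omega$. The
operators $\alpha(0)$ commute, are semisimple, and span a finite-dimensional
space. Hence $\Omega=\bigoplus_{\mu\in\fc^*}\Omega_\mu$ is a sum of weight
spaces. If $\Omega_\mu\ne0$, then (C4) for $\alpha\in L^g$ shows that
$\mu\in\Lambda$.

Since $N\fc=0$, the space $\Omega_\lambda$ is stable under all zero modes.
It is also stable under $\cH_I$ and $\hat K$, and $Z_\lambda$ acts trivially
on it by (C4). Thus $\Omega_\lambda$ belongs to $\cR_I(\cA_\lambda)$. By (C2)
and (C3), $U_\beta$ maps $\Omega_\lambda$ bijectively onto
$\Omega_{\lambda+\beta}$, and distinct cosets $\beta+K$ give distinct
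weights. Therefore $u_\beta\otimes s\mapsto U_\beta s$ is an isomorphism
$$\Ind_{\hat K}^{\hat L}\Omega_\lambda\ \to\ \bigoplus_{\mu\in\lambda+L}\Omega_\mu,$$
and it respects (\ref{eind}) by (C2). We obtain
$W\simeq\bigoplus_{\lambda\in\Lambda_0}V(\lambda,\Omega_\lambda)$, naturally
in $W$.
\end{proof}

Combining this with Proposition \ref{pred}, we obtain:

\begin{coro}\label{cirr}
The irreducible $g$-twisted $V_{(\h,L)}$-modules are, up to isomorphism and
without repetition, the modules
$$V\bigl(\lambda,\ S\otimes\C[\bq_i\mid i\in I,\ i>n]\bigr),$$
where $\lambda\in\Lambda_0$ and $(n,S)$ runs through the isomorphism classes
of reduced pairs for $\cA_\lambda$.
\end{coro}

\begin{coro}\label{csemi}
{\rm(a)} A nonzero $g$-twisted module exists if and only if
$\Lambda\ne\emptyset$, and then an irreducible one exists. This is always
the case if $L$ has a $\Z$-basis which is linearly independent over $\C$.

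{\rm(b)} Assume $\Lambda\ne\emptyset$. Then all $g$-twisted modules are
completely reducible if and only if $L$ spans $\h$.
\end{coro}

\begin{proof}
(a) The first assertion holds because $\cA_\lambda\ne0$. If $L$ has such a
basis, then so does $L^g$. By (\ref{eeta}), $\eta|_{L^g}$ is a character, and
we may define $\lambda$ by choosing logarithms on a basis.

(b) If $\fl\ne\h$, apply Proposition \ref{pred}. If $\fl=\h$, then
$I=\emptyset$ and $\fc=\h_{[0]}$, so $\cA_\lambda=\C_\lambda[\Gamma]$ and
$K=\{\beta\in L\mid\bar\beta=0\}$. Pairing with a basis of $\h$ chosen in $L$
embeds $L$ in $\Z^{\dim\h}$. For $\beta\in K$ we have
$T\beta=\sum_j(\beta-g^j\beta)\in(g-1)L$. Thus $\Gamma$ is finite, and
$\cA_\lambda$ is semisimple.
\end{proof}

The case $\fl=\h$ recovers the corresponding results of \cite{d1},
\cite{dlm} and \cite{bk}. We now take $g=1$ and allow any $L$. Set
$$L^\perp=\{h\in\h\mid\la h,L\ra=0\},\qquad
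L^o=\{h\in\h\mid\la h,L\ra\subset\Z\},\qquad R=L\cap L^\perp.$$
Choose a complement $\fu$ of $\fl$ in $\h$, and let
$$\cA=\C[R]\rtimes\Sym(\fu),\qquad
[u,t^\rho]=\la u,\rho\ra t^\rho\quad(u\in\fu,\ \rho\in R),$$
where the $t^\rho$ form the standard basis of $\C[R]$. If $R$ has a
$\Z$-basis of $r$ linearly independent vectors, then $\cA$ is the tensor
product of the ring of differential operators on $(\C^\times)^r$ with a
polynomial ring in $\dim\fu-r$ variables.

\begin{thm}\label{tuntw}
The category of all $V_{(\h,L)}$-modules is equivalent to a product of
copies of $\cR_I(\cA)$, indexed by $L^o/(L+L^\perp)$. Its irreducible objects
are parametrized by an element of this group together with an isomorphism
class of reduced pairs for $\cA$. Furthermore, $\fu(0)$ acts semisimply on
every irreducible module if and only if $R=0$.
\end{thm}

\begin{proof}
For $g=1$ we have $\fc=\fl$, $\Lambda=L^o/L^\perp$, $K=\Gamma=R$ and
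$Z_\lambda=1$. The group $\hat K$ is abelian, so the extension splits, as
$\C^\times$ is divisible. Hence $\cA_\lambda\simeq\cA$, and the first two
assertions follow from Theorem \ref{tmain} and Corollary \ref{cirr}.

If $R=0$, then $\cA$ is central in the algebra $\cA\otimes A_n$, which has
countable dimension. So $\cA$ acts by scalars on its irreducible modules, and
$\fu(0)$ is semisimple by (\ref{eind}). If $R\ne0$, let $S$ be the ring of
polynomial functions on the vector space $\C R$, with
$(uf)(y)=\la u,y\ra f(y)$ and $(t^\rho f)(y)=f(y-\rho)$. Taking repeated
differences shows that every nonzero submodule contains $1$. The functions
$\la u,\cdot\ra$ generate $S$, so $S$ is irreducible. Any $u\in\fu$ with
$\la u,R\ra\ne0$ has no eigenvector in $S$. Thus the reduced pair $(0,S)$
gives an irreducible module on which $\fu(0)$ is not semisimple.
\end{proof}

\begin{example}\label{xmix}
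Let $\h=\C c\oplus\C d$ with $\la c,c\ra=\la d,d\ra=0$ and $\la c,d\ra=1$,
and let $L=\Z c$. Then $\cA$ is generated by $t^{\pm1}$ and $d$, with
$[d,t]=t$. The modules built in \cite{bdt} correspond to the objects
$S_1\otimes\C[\bq_i\mid i\in I]$ of $\cR_I(\cA)$, with $S_1$ an
$\cA$-module. Those of \cite[Theorem 3.10]{lw} correspond to tensor products
of a weight $\cA$-module with an irreducible $\cH_I$-module. Now let
$S=\C[t^{\pm1},q]$, with
$$d=t\partial_t+tq,\qquad\bp_1=\partial_q+t,\qquad\bq_1=q.$$
This is the twist by $e^{tq}$ of the standard irreducible
$\cA\otimes A_1$-module, so it is irreducible. The vectors $t^ad^k\cdot1$
have leading terms $t^{a+k}q^k$, so $\cA\cdot1\simeq\cA$. Hence $S$ is not
semisimple over $\cA$. Consequently, the irreducible object
$S\otimes\C[\bq_i\mid i>1]$ is not the tensor product of any $\cA$-module
with any $\cH_I$-module.
\end{example}

\begin{example}
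Let $\h$ have basis $\alpha_i,\rho_i,d_i$ $(i=1,2)$, where the nonzero inner
products are $\la\alpha_i,\alpha_i\ra=2$, $\la\alpha_1,\alpha_2\ra=-1$,
$\la d_i,\alpha_i\ra=1$ and $\la d_i,\rho_i\ra=2$. Let $L$ be generated by the
$\alpha_i$ and $\rho_i$, with a bimultiplicative cocycle pulled back from
$L/R$. Let $g$ fix the $\rho_i$ and $d_i$, let $g\alpha_i=\rho_i-\alpha_i$,
and take $\eta=1$. Then $K=L$, the group $\Gamma\simeq\Z^2$ is generated by
$\alpha_1,\alpha_2$, and $C(\alpha_1,\alpha_2)=-1$. So $\cA_\lambda$ is
generated by $t_1^{\pm1},t_2^{\pm1},d_1,d_2$, with
$$t_1t_2=-t_2t_1,\qquad[d_i,t_j]=\delta_{ij}t_j,\qquad[d_1,d_2]=0.$$
The $g$-twisted modules are thus governed by differential operators on a
quantum torus.
\end{example}

\begin{example}
With $\h$ as in Example \ref{xmix}, let $L=\Z c+\Z\sqrt2\,c$ and
$\varepsilon=1$. Let $g$ be the identity on $\h$, with
$\eta(ac+b\sqrt2\,c)=(-1)^a$. An element $\lambda\in\Lambda$ would satisfy
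both $\lambda(c)\in\frac12+\Z$ and $\sqrt2\,\lambda(c)\in\Z$. Hence
$\Lambda=\emptyset$. So $V_{(\h,L)}$ is a simple, finitely generated,
$\N$-graded vertex algebra with an involution that fixes the conformal vector
and has no nonzero twisted module. Its homogeneous subspaces are
infinite-dimensional, in contrast with the grading-restricted vertex algebras
for which existence is studied in \cite{h2}.
\end{example}

\section{Automorphisms of $V_{(\h,L)}$ with $L$ semidefinite and without roots}

In this section we assume that $\la\alpha,\alpha\ra\ge0$ and
$\la\alpha,\alpha\ra\ne2$ for all $\alpha\in L$. We show that the condition
$g\h=\h$ is then no restriction for graded automorphisms of finite order.
For positive definite lattices, with or without roots, the automorphism
group was determined in \cite{dn}.

The elements of norm $0$ in $L$ are those of $R$. Pairing with a basis of
$\fl$ chosen in $L$ shows that $L/R$ is free of finite rank. Symmetric
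cocycles with values in $\C^\times$ are coboundaries. So after rescaling the
$e^\alpha$ we may assume that $\varepsilon$ is pulled back from $L/R$.

Grade $V$ as usual, with $h(-n)$ of weight $n$ and $e^\alpha$ of weight
$\frac12\la\alpha,\alpha\ra$. Writing $ae^\rho$ for $a(-1)e^\rho$, we have
$V_{(0)}=\bigoplus_{\rho\in R}\C e^\rho$ and
$V_{(1)}=\bigoplus_{\rho\in R}\h e^\rho$. For $a,b\in\h$, $\alpha\in L$ and
$\rho,\nu\in R$, the normally ordered product formula and skew symmetry give
\begin{gather}
(ae^\rho)_0e^\alpha=\la a,\alpha\ra e^{\alpha+\rho},\qquad
b_0(ae^\rho)=\la b,\rho\ra ae^\rho,\label{ea1}\\
(ae^\rho)_0b=\bigl(\la a,b\ra\rho-\la b,\rho\ra a\bigr)e^\rho,\qquad
(ae^\rho)_1b=b_1(ae^\rho)=\la a,b\ra e^\rho.\label{ea2}
\end{gather}
If $a,b\in L^\perp$, we also have
\begin{equation}\label{ea3}
(ae^\rho)_0(be^\nu)=\la a,b\ra\rho\,e^{\rho+\nu},\qquad
(ae^\rho)_1(be^\nu)=\la a,b\ra e^{\rho+\nu}.
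\end{equation}

Let $\fn$ be the span of the derivations $(ae^\rho)_0$ with $a\in L^\perp$
and $0\ne\rho\in R$. Let $\fn'$ be the span of those with $a\in\C R$. Since
$\rho(0)=0$ on $V$ for $\rho\in R$, formula (\ref{ea3}) gives
$[\fn,\fn]\subset\fn'$ and $[\fn,\fn']=0$. By (\ref{ea1})--(\ref{ea3}), $\fn$
kills every $e^\alpha$, and any product of three elements of $\fn$ kills
$\h$. Hence the elements of $\fn$ are locally nilpotent, and $H=\exp\fn$ is a
group of graded automorphisms. Let $G$ be the group of all graded
automorphisms of $V$, and let $G_\h$ be the stabilizer of $\h$, which was
described in Section 3. The group $G_\h$ normalizes $\fn$ and $\fn'$.

\begin{thm}\label{taut}
We have $G=H\rtimes G_\h$, and every finite subgroup of $G$ is conjugate to a
subgroup of $G_\h$.
\end{thm}

\begin{proof}
Let $\phi\in G$, and write $\phi(h)=\sum_{\rho\in R}a_\rho(h)e^\rho$ for
$h\in\h$. The $a_\rho$ are linear endomorphisms of $\h$, almost all zero. The
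operator $\phi(h)_0=\phi\,h(0)\phi^{-1}$ is semisimple.

First, we show that $a_\rho(h)\in L^\perp$ for $\rho\ne0$. Suppose not. As
$R$ is torsion-free, it has a total order compatible with addition. Reversing
the order if necessary, we may assume that the largest $\rho$ with
$a_\rho(h)\notin L^\perp$ is positive. There is $\alpha\in L$ with
$\la a_\rho(h),\alpha+j\rho\ra\ne0$ for all $j\ge0$: take $\alpha=\rho$ if
$\la a_\rho(h),\rho\ra\ne0$, and otherwise any $\alpha$ not orthogonal to
$a_\rho(h)$. By (\ref{ea1}), the highest term of $(\phi(h)_0)^ke^\alpha$ is a
nonzero multiple of $e^{\alpha+k\rho}$ for every $k$. This contradicts
semisimplicity.

It follows that $\phi(h)_0e^\rho=\la a_0(h),\rho\ra e^\rho$. The only vectors
of $V_{(0)}$ killed by all $h(0)$, and hence by all $\phi(h)_0$, are the
multiples of $\one$. So for each $\rho\ne0$ there is $h^\rho\in\h$ with
$\la a_0(h^\rho),\rho\ra=1$. Set $v_\rho=a_\rho(h^\rho)\in L^\perp$ and
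$D=\sum_{\rho\ne0}(v_\rho e^\rho)_0\in\fn$. The $e^\rho$-component of the
identity $\phi(h)_0\phi(h^\rho)=0$ reads
\begin{equation}\label{ecomp}
a_\rho(h)=\la a_0(h),\rho\ra v_\rho+\la a_\rho(h),a_0(h^\rho)\ra\rho
+\sum_{\substack{\mu+\nu=\rho\\ \mu,\nu\ne0}}\la a_\mu(h),a_\nu(h^\rho)\ra\mu.
\end{equation}
Thus $a_\rho(h)\equiv\la a_0(h),\rho\ra v_\rho$ modulo $\C R$. By (\ref{ea2})
and (\ref{ea3}), we get $e^D\phi(h)\equiv a_0(h)$ modulo
$\sum_{\rho\in R}(\C R)e^\rho$.

Replacing $\phi$ by $e^D\phi$, we may therefore assume that
$a_\rho(\h)\subset\C R$ for all $\rho\ne0$. Define $h^\rho$, $v_\rho$ and $D$
for this new $\phi$. Now $D\in\fn'$, and the last sum in (\ref{ecomp})
vanishes. The $e^\rho$-component of
$\phi(h)_1\phi(h^\rho)=\la h,h^\rho\ra\one$ gives
$\la a_\rho(h),a_0(h^\rho)\ra=-\la a_0(h),v_\rho\ra$. By (\ref{ea2}), equation
(\ref{ecomp}) becomes $a_\rho(h)e^\rho=-(v_\rho e^\rho)_0a_0(h)$. Since
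$D^2\h=0$, this means $\phi(h)=e^{-D}a_0(h)$. So $e^D\phi\in G_\h$, and we
have proved $G=HG_\h$.

If $D\in\fn$ and $e^D\in G_\h$, then taking the logarithm gives
$D\h\subset\h$. On the other hand $D\h\subset\sum_{\rho\ne0}\h e^\rho$. So
$D$ kills all generators of $V$, and $D=0$. Hence $G=H\rtimes G_\h$.

Finally, let $F$ be a finite subgroup of $G$, with image $\bar F$ in $G_\h$.
As $H$ is torsion-free, $F$ and $\bar F$ are both complements of $H$ in
$H\rtimes\bar F$. The groups $H/\exp\fn'$ and $\exp\fn'$ are complex
representations of $\bar F$, so their first cohomology vanishes. Conjugating
first modulo $\exp\fn'$, and then by an element of $\exp\fn'$, we carry $F$
to $\bar F$.
\end{proof}

If $g'=\phi g\phi^{-1}$, then $Y_W\mapsto Y_W\circ\phi$ identifies
$g'$-twisted modules with $g$-twisted modules. We thus arrive at:

\begin{coro}
Let $L$ be positive semidefinite with no vectors of norm $2$; for instance,
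let $L$ be isotropic. For every graded automorphism of $V_{(\h,L)}$ of finite
order, the category of twisted modules is given by Theorem \ref{tmain},
applied to the image of that automorphism in $G_\h$.
\end{coro}

\begin{thebibliography}{BDT}

\bibitem[ALZ]{alz} D. Adamovi\'c, R. L\"u and K. Zhao, Whittaker modules for
the affine Lie algebra $A_1^{(1)}$, {\em Adv. Math.} {\bf 289} (2016),
438--479.

\bibitem[AFM]{afm} T. Arakawa, A. E. V. Ferrari and S. M\"oller, Vertex
superalgebras for hypertoric varieties and 3d abelian gauge theories,
arXiv:2606.24708.

\bibitem[AG]{ag} S. Arkhipov and D. Gaitsgory, Differential operators on the
loop group via chiral algebras, {\em Int. Math. Res. Not.} (2002), 165--210.

\bibitem[Ba]{ba} B. Bakalov, Twisted logarithmic modules of vertex algebras,
{\em Comm. Math. Phys.} {\bf 345} (2016), 355--383; arXiv:1504.06381.

\bibitem[BK]{bk} B. Bakalov and V. G. Kac, Twisted modules over lattice
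vertex algebras, in: {\em Lie Theory and Its Applications in Physics V},
World Scientific, 2004, 3--26.

\bibitem[BS]{bs} B. Bakalov and M. Sullivan, Twisted logarithmic modules of
lattice vertex algebras, {\em Trans. Amer. Math. Soc.} {\bf 371} (2019),
7995--8027.

\bibitem[BD]{bd} A. Beilinson and V. Drinfeld, {\em Chiral Algebras},
Amer. Math. Soc. Colloq. Publ. {\bf 51}, 2004.

\bibitem[BDT]{bdt} S. Berman, C. Dong and S. Tan, Representations of a class
of lattice type vertex algebras, {\em J. Pure Appl. Algebra} {\bf 176}
(2002), 27--47.

\bibitem[Bo]{bo} R. E. Borcherds, Vertex algebras, Kac-Moody algebras, and
the Monster, {\em Proc. Natl. Acad. Sci. USA} {\bf 83} (1986), 3068--3071.

\bibitem[D1]{d1} C. Dong, Vertex algebras associated with even lattices,
{\em J. Algebra} {\bf 161} (1993), 245--265.

\bibitem[D2]{d2} C. Dong, Twisted modules for vertex algebras associated with
even lattices, {\em J. Algebra} {\bf 165} (1994), 91--112.

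\bibitem[DLM]{dlm} C. Dong, H. Li and G. Mason, Regularity of rational vertex
operator algebras, {\em Adv. Math.} {\bf 132} (1997), 148--166.

\bibitem[DN]{dn} C. Dong and K. Nagatomo, Automorphism groups and twisted
modules for lattice vertex operator algebras, {\em Contemp. Math.} {\bf 248}
(1999), 117--133.

\bibitem[FLM]{flm} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[H1]{h1} Y.-Z. Huang, Generalized twisted modules associated to
general automorphisms of a vertex operator algebra, {\em Comm. Math. Phys.}
{\bf 298} (2010), 265--292.

\bibitem[H2]{h2} Y.-Z. Huang, Generators, spanning sets and existence of
twisted modules for a grading-restricted vertex (super)algebra,
arXiv:1905.13138.

\bibitem[KP]{kp} V. G. Kac and D. H. Peterson, 112 constructions of the basic
representation of the loop group of $E_8$, in: {\em Symposium on Anomalies,
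Geometry, Topology}, World Scientific, 1985, 276--298.

\bibitem[Le]{le} J. Lepowsky, Calculus of twisted vertex operators,
{\em Proc. Natl. Acad. Sci. USA} {\bf 82} (1985), 8295--8299.

\bibitem[Li]{li} H. Li, Local systems of twisted vertex operators, vertex
operator superalgebras and twisted modules, {\em Contemp. Math.} {\bf 193}
(1996), 203--236.

\bibitem[LW]{lw} H. Li and Q. Wang, On vertex algebras and their modules
associated with even lattices, arXiv:0802.0173.

\bibitem[Ro]{ro} M. Roitman, On twisted representations of vertex algebras,
{\em Adv. Math.} {\bf 176} (2003), 53--88.

\bibitem[Si]{si} D. Simon, Representation theory of the principal equivariant
$\mathcal W$-algebra and Langlands duality, arXiv:2510.06990.

\end{thebibliography}

\end{document}
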